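\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{\mathbf C}
\newcommand{\g}{\mathfrak g}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cU}{\mathcal U}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}

\begin{document}

\title[Commensurability growth versus subgroup growth]{Commensurability growth versus subgroup growth in Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem stated by Bou-Rabee, Kaletha and Studenmund bounds the
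commensurability growth of an arithmetic lattice in a Chevalley group by a
polynomial times its subgroup growth. Their proof has a gap. We give a short
proof in rank one. In higher rank we prove only that the logarithms of the two
functions are asymptotic. We then show that the polynomial bound is false for
some symplectic groups, assuming Montgomery's conjecture on primes in
arithmetic progressions.
\end{abstract}

\maketitle

\section*{Introduction}

For subgroups $\Gamma,\Delta$ of a group, put
\[
c(\Gamma,\Delta)=[\Gamma:\Gamma\cap\Delta]\,[\Delta:\Gamma\cap\Delta].
\]
Throughout, $G$ is a Chevalley group scheme over $\Z$ (split, simple and simply
connected), and an \emph{arithmetic lattice} is a subgroup of $G(\R)$
commensurable with $G(\Z)$. For such a lattice $\Gamma$, let $\CC_n(\Gamma)$
count the subgroups $\Delta\le G(\R)$ with $c(\Gamma,\Delta)\le n$, and let
$s_n(\Gamma)$ count those contained in $\Gamma$. We write $f\preceq g$ if
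$f(n)\le Cg(Cn)$ for some constant $C$.

Commensurability growth was introduced for unipotent groups in \cite{BS}.
The main theorem of \cite{BKS} asserts that, for some $M=M(G)$,
\begin{equation}\label{star}\tag{$*$}
s_n(\Gamma)\le \CC_n(\Gamma)\preceq n^M s_n(\Gamma).
\end{equation}
The first inequality is immediate. The argument given for the second puts each
$\Delta$ in a maximal lattice, and then uses the claim that maximal lattices
form finitely many conjugacy classes. That claim is false, even within one
commensurability class. The normalizers of $\Gamma_0(p)$ in $\SL_2(\R)$, and of
the paramodular groups of prime level in $\Sp_4(\R)$, are maximal lattices of
unbounded covolume. The argument also uses the congruence subgroup property,
which $\SL_2(\Z)$ lacks.

\emph{We do not prove \eqref{star} at full strength.} By
Theorem~\ref{thm:false} below, a proof would refute a standard conjecture on
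primes. In rank one, however, \eqref{star} has a short proof, with no polynomial
factor (see \S\ref{sec:one}).

\begin{theorem}\label{thm:one}
If $G=\SL_2$, then $s_n(\Gamma)\le\CC_n(\Gamma)\preceq s_n(\Gamma)$ for every
arithmetic lattice $\Gamma$.
\end{theorem}

In higher rank we recover, unconditionally, the corollary that \cite{BKS}
draws from \eqref{star} (see \S\ref{sec:higher}). Let $r$ be the rank of $G$ and
$N$ its number of positive roots, and set
\[
R=N/r,\qquad \rho=(\sqrt R+\sqrt{R+1})^{-2},\qquad \gamma=\rho/(4R).
\]

\begin{theorem}\label{thm:log}
If $r\ge2$, then for every arithmetic lattice $\Gamma$,
\[
\log\CC_n(\Gamma)\sim\log s_n(\Gamma)\sim\gamma\,\frac{(\log n)^2}{\log\log n}.
\]
\end{theorem}

The obstruction to \eqref{star} comes from the following hypothesis.
\begin{itemize}
\item[(P)] For all large $q$, the interval $[q^{5/4},2q^{5/4}]$ contains at
least $(\log q)^2$ primes $p\equiv-1\pmod q$.
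\end{itemize}
The expected number of such primes is $q^{1/4+o(1)}$. Hypothesis (P) is
unproved. It follows from Montgomery's conjecture, in the corrected form
\cite[Conjecture 1(b)]{FG}: for $(a,q)=1$ and $q\le x$,
\[
\psi(x;q,a)=x/\varphi(q)+O_\varepsilon\big(x^{1/2+\varepsilon}q^{-1/2}\big).
\]

\begin{theorem}\label{thm:false}
Assume {\rm(P)}. Let $\Gamma=\Sp_{2r}(\Z)$ with $r\ge36$ even. There is
$\eta>0$ such that, for each $C\ge1$,
\[
\CC_n(\Gamma)\ge n^{\eta(\log\log n)^2}s_{Cn}(\Gamma)
\]
for infinitely many $n$. In particular \eqref{star} fails for every $M$.
\end{theorem}

The reason is local (see \S\ref{sec:sp}). A large family of subgroups of
$\Gamma$ comes from abelian sections of some exponent $q$. A prime
$p\equiv-1\pmod q$ offers a further copy of $(\Z/q)^r$. Using it inside
$G(\Z_p)$ costs index at least about $p^{8r^2/5}$, while using it inside another
maximal compact subgroup costs only about $p^{3r^2/2}$.

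The count of maximal lattices in \cite{BKS} is replaced here by
Lemma~\ref{lem:lattice}, an instance of Burnside's classical trace argument. The
reduction to abelian groups in \S\ref{sec:higher} follows
Goldfeld--Lubotzky--Pyber \cite{GLP} and Lubotzky--Nikolov \cite{LN}.
Lemma~\ref{lem:local} is a version of the key local estimate of \cite{LN}.
Lemma~\ref{lem:abelian}(b) is essentially \cite[Theorem 5]{GLP}; we reprove it
because we need the case of near equality. The closest result to
Theorem~\ref{thm:log} is that of Belolipetsky--Lubotzky \cite{BL}, who obtain
the same constant when counting non-uniform lattices by covolume, for most
types. They too carry the method of \cite{LN} over to other parahoric subgroups.

\section{Basic properties}\label{sec:basic}

Let $\g$ be the Lie algebra of $G$ over $\Z$, and let
$x_\alpha(t)=\exp(tX_\alpha)$ be the root subgroups. The parameter $n$ is a
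large real number. Implied constants depend only on $G$, and on $\Gamma$ when a
general lattice is being discussed.

The inequality
$[\Gamma_1:\Gamma_1\cap\Gamma_3]\le[\Gamma_1:\Gamma_1\cap\Gamma_2][\Gamma_2:\Gamma_2\cap\Gamma_3]$
shows that $c$ is submultiplicative. Hence
\begin{equation}\label{eq:change}
\CC_n(\Gamma)\le\CC_{c(\Gamma,G(\Z))\,n}(G(\Z)).
\end{equation}
The stabilizer of $\g$ in $G(\R)$ is discrete and contains the lattice $G(\Z)$,
so it contains $G(\Z)$ with finite index.

\begin{lemma}\label{lem:lattice}
If $c(G(\Z),\Delta)\le n$, then $m\Ad(\Delta)\subset\End(\g)$ for some positive
integer $m\le n^{O(1)}$. Thus $\Delta$ preserves a lattice $V$ with
$\g\subset V\subset m^{-1}\g$, and there are $n^{O(1)}$ possibilities for
$(m,V)$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the $\Z$-span of $\Ad(\Delta\cap G(\Z))$. For each root
$\alpha$, the group $\Delta$ contains $x_\alpha(t_\alpha)$ for some integer
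$1\le t_\alpha\le n$. Put $t=\prod t_\alpha$. Since $(\ad X_\alpha)^4=0$, the
series for $\log\Ad x_\alpha(t)$ shows that $6t\ad X_\alpha\in\mathcal A$. By
Burnside's theorem, finitely many words in the $\ad X_\alpha$ span
$\End(\g_\Q)$. So $\mathcal A\supset m\End(\g)$ with $m\le n^{O(1)}$.

The same reasoning shows that the normal core of $\Delta\cap G(\Z)$ in $\Delta$
spans $\End(\g_\Q)$ over $\Q$. Hence for $\delta\in\Delta$ the matrix
$\Ad\delta$ normalizes $\End(\g_\Q)$. By Skolem--Noether it is a scalar multiple
of a rational matrix, and the scalar is rational because $\Ad\delta$ preserves
the bracket. A power of $\delta$ lies in $G(\Z)$, so the trace of $\Ad\delta$ is
an algebraic integer, and therefore an integer.

Consequently $\operatorname{tr}(\Ad(\delta)y)\in\Z$ for all $y\in\mathcal A$.
Taking $y$ to be $m$ times a matrix unit gives the first claim. For the second,
take $V=\sum_\delta\Ad(\delta)\g$ and note that $m^{-1}\g/\g$ has $m^{O(1)}$
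subgroups.
\end{proof}

\section{The rank-one case}\label{sec:one}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Suppose $c(G(\Z),\Delta)\le n$ and put $\Delta_0=\Delta\cap G(\Z)$. As $G(\Z)$
is finitely generated, there are $e^{O(n\log n)}$ choices for $\Delta_0$. For
$\delta\in\Delta$, the lattice $\Ad(\delta)\g$ lies between $m\g$ and
$m^{-1}\g$ by Lemma~\ref{lem:lattice}. So there are $n^{O(1)}$ choices for this
lattice, and hence for the coset $\delta\Delta_0$. The group $\Delta$ is
generated by $\Delta_0$ and at most $\log_2n$ such cosets. With
\eqref{eq:change} this gives $\CC_n(\Gamma)\le e^{O(n\log n)}$.

On the other hand, $\Gamma$ has a non-abelian free subgroup of finite index,
which has at least $k!$ subgroups of index $k$. So
$\CC_n(\Gamma)\le s_{Cn}(\Gamma)$ for a large constant $C$.
\end{proof}

\section{The higher-rank case}\label{sec:higher}

From now on $r\ge2$. Put
\[
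L=\log n,\qquad \omega=L/\log L,\qquad \lambda=2\gamma\omega .
\]
An integer $m\le n^{O(1)}$ has $O(\omega)$ prime divisors. Let $K_p=G(\Z_p)$,
let $\mu$ denote Haar measure, and let $Z$ be the center of $G$. Besides
standard Bruhat--Tits theory \cite{Ti}, we use the following results.

\begin{itemize}
\item[(F1)] A subgroup of index at most $n$ in $G(\Z)$ contains the principal
congruence subgroup $\Gamma(m)$ for some $m=O(n)$
(\cite{Ma} and \cite[Proposition 6.1.1]{LS}). Also, $G(\Q)$ is dense in
$G(\mathbb A_f)$ \cite[Theorem 7.12]{PR}.
\item[(F2)] $\log s_n(\Gamma)\sim\gamma\omega L$ for every arithmetic lattice
$\Gamma$ \cite[Theorems 1 and 2]{LN}.
\item[(F3)] Fix $d$. Closed subgroups of $\GL_d(\Z_p)$ have boundedly many
generators, uniformly in $p$ \cite{LS}. If $D\le\GL_d(\F_p)$, then $D/O_p(D)$
has a normal subgroup of bounded index that is a central product of an abelian
$p'$-group and quasisimple groups of Lie type in characteristic $p$
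(\cite{LP}, in the form quoted in \cite[\S2]{LN}).
\item[(F4)] In a finite group $U$, a solvable normal subgroup of rank $a$ and
derived length $b$ has at most $|U|^{3a^2+ab}$ supplements
\cite[Corollary 1.3.5]{LS}.
\end{itemize}

\subsection{One prime}
Let $\Phi_e$ be the $e$th cyclotomic polynomial, and let $p_0$ be a large
constant.

\begin{lemma}\label{lem:local}
Let $H$ be a compact open subgroup of $G(\Q_p)$ or of $G_{\rm ad}(\Q_p)$. Let
$\tilde H$ be its preimage in $G(\Q_p)$, and $J$ its largest normal pro-$p$
subgroup. There are normal subgroups $J\le H^+\le H^0$ of $H$, and a list of
integers $e_i$ with $s:=\sum\varphi(e_i)\le r$, such that:
\begin{itemize}
\item[(a)] $[H:H^0]=O(1)$, and $H^+/J$ is a central product of quasisimple
groups of Lie type in characteristic $p$, trivial if $p\le p_0$;
\item[(b)] $T:=H^0/H^+$ embeds in $\prod_i\Z/\Phi_{e_i}(p)$;
\item[(c)] $\mu(K_p)/\mu(\tilde H)\gg p^{Rs}$.
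\end{itemize}
\end{lemma}

\begin{proof}
Suppose first that $H\le G(\Q_p)$. Choose a maximal parahoric subgroup
$P\ge H$, taking $P=K_p$ if $H\le K_p$. The quotient of $P$ by its pro-$p$
radical is $\cP(\F_p)$, where $\cP$ is semisimple of rank $r$ and its roots form
a subsystem of those of $G$. Write $N_{\cP}$ for its number of positive roots,
and similarly for other reductive groups. Comparison with an Iwahori subgroup
gives $\mu(K_p)/\mu(P)\asymp p^{N-N_{\cP}}$. If $p\le p_0$, take $H^0=H^+=J$ and
the empty list.

Let $p>p_0$. By the Borel--Tits theorem \cite{BT}, the image of $H$ in $\cP$
lies in a parabolic $\F_p$-subgroup $\cM\cU$ whose unipotent radical $\cU$
contains the image of $J$. So $H/J$ embeds in the Levi factor $\cM(\F_p)$. Let
$XE\le H/J$ be the central product from (F3), with $X$ abelian and $E$ the
product of the quasisimple factors. Let $H^+$ be the preimage of $E$. Since $p$
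is large, $H^+$ is the subgroup generated by all pro-$p$ subgroups of $H$.

The group $X$ has bounded rank and normalizes a maximal torus of $\cM$
\cite[II.5.16]{SS}. After passing to a subgroup of bounded index, we may assume
that $X$ lies in that torus. Then $\cZ=C_{\cM}(X)^\circ$ is a reductive
$\F_p$-group of rank $r$, and $X$ is central in it. It has bounded index in
$C_{\cM}(X)$, so it contains $E$. Therefore the image of $H$ in $\cP(\F_p)$ has
order $O(p^{\dim\cU+\dim\cZ})$. Since $\dim\cU=N_{\cP}-N_{\cM}$, we get
\begin{equation}\label{eq:kappa}
\mu(K_p)/\mu(H)\gg p^{\kappa},\qquad
\kappa=(N-N_{\cZ})+(N_{\cM}-N_{\cZ}).
\end{equation}

Let $\cT$ be the connected center of $\cZ$, which has bounded index in the full
center. Let $\prod\Phi_{e_i}$ be the characteristic polynomial of the Galois
action of Frobenius on its cocharacter lattice, so that $s=\dim\cT$. There is an
isogeny of bounded degree from $\cT$ to a product of tori whose groups of
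$\F_p$-points are $\Z/\Phi_{e_i}(p)$. So, shrinking $X$ again by a bounded
index, we may assume that it embeds in $\prod\Z/\Phi_{e_i}(p)$. Let $H^0$ be the
normal core of the preimage of $XE$. Then (a) holds. So does (b), because a
subquotient of a finite abelian group embeds in it.

A root subsystem of rank $k$ has at most $Rk$ positive roots. Indeed, each
irreducible component spans an irreducible Levi subsystem, whose Coxeter number
is at most the Coxeter number $2R$ of $G$ (compare heights of highest roots).
Thus $N_{\cZ}\le R(r-s)$ and $\kappa\ge Rs$, which is (c).

If $H\le G_{\rm ad}(\Q_p)$, then $\Ad\tilde H$ is normal in $H$, of index at
most $|H^1(\Q_p,Z)|=O(1)$. For $p\le p_0$ take $H^0=H^+=J$ again. For $p>p_0$
take $H^+=\Ad\tilde H^+$, and let $H^0$ be the core of $\Ad\tilde H^0$.
\end{proof}

\subsection{Many primes}
Fix $m\le n^{O(1)}$. For each $p\mid m$, fix a group $H_p$ as in
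Lemma~\ref{lem:local}, realized in $\GL_d(\Z_p)$ with $d=O(1)$. Call
$Y\le\prod_{p\mid m}H_p$ \emph{admissible} if it maps onto every factor and
contains the kernel of reduction modulo $m$. Let $\bar Y$ be its image in
$\prod H_p/H_p^+$, and put
\[
A=\prod_{p\mid m}T_p,\qquad B=\bar Y\cap A .
\]
The abelian normal subgroup $A$ has order $n^{O(1)}$ and index $e^{O(\omega)}$.
For a set $S$ of prime divisors of $m$, put $A_S=\prod_{p\in S}T_p$.

\begin{lemma}\label{lem:glue}
\begin{itemize}
\item[(a)] At most $e^{O(L\log L)}$ admissible groups have the same $\bar Y$.
\item[(b)] Given $\bar YA_S$ and $\bar Y\cap A_S$, the number of possibilities
for $\bar Y$ is at most
\[
n^{O(1)}\prod_{p\in S}e^{O(\omega)}\,|\Hom(BA_S/A_S,T_p)|.
\]
\item[(c)] At most $e^{O(\omega^2)}$ admissible groups have the same $B$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $J=\prod J_p$. By Goursat's lemma, the quotient of $H_p/J_p$ by its
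intersection with $YJ/J$ has only composition factors that also occur at other
primes. By (F3), if $p>p_0$, none of these is of Lie type in characteristic
$p$. So the perfect group $H_p^+/J_p$ lies in $YJ/J$, and $\bar Y$ determines
$YJ$. Modulo $m$, the group $J$ is nilpotent of bounded rank and of order
$n^{O(1)}$, so its derived length is $O(\log L)$. Now apply (F4).

(b) Put $X=\bar YA_S/A_S$. The possibilities for $\bar Y$ are complements to
$A_S/(\bar Y\cap A_S)$, so their number is at most that of $1$-cocycles of $X$
in this module. Filter the module with factors $M_p$ that are quotients of the
$T_p$, for $p\in S$. The number of cocycles is at most
$\prod_p|Z^1(X,M_p)|$.

The kernel $X_0$ of $X\to H_p/H_p^0$ has bounded index and acts trivially on
$M_p$. A cocycle is determined by its restriction to $X_0$, which is a
homomorphism, and by $O(1)$ further values. Since $BA_S/A_S$ is normal of index
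$e^{O(\omega)}$ in $X_0$, and $M_p$ has bounded rank,
\[
|Z^1(X,M_p)|\le|T_p|^{O(1)}e^{O(\omega)}|\Hom(BA_S/A_S,T_p)|.
\]

(c) The group $\prod H_p/H_p^0$ has order $e^{O(\omega)}$, so it has
$e^{O(\omega^2)}$ subgroups. Apply (b) with $S$ the set of all prime divisors of
$m$, and then (a).
\end{proof}

\subsection{Abelian groups}
List all the numbers $\Phi_{e_i}(p)$, for $p\mid m$, as $x_1,\dots,x_v$. Then
$v=O(\omega)$, each integer occurs $O(1)$ times in the list, and $A$ embeds in
$\prod\Z/x_i$.

Below, $k$ runs over prime powers greater than $1$, and $\Lambda$ is the von
Mangoldt function. Let $v_k$ and $w_k$ be the numbers of cyclic primary factors
of $A$ and $B$, respectively, whose order is divisible by $k$. Put
$u_k=v_k-w_k\ge0$ and
\[
F=\sum_kw_ku_k\Lambda(k).
\]
Note that $\log[A:B]=\sum_k u_k\Lambda(k)$ and
$\log|\Hom(B,\Z/x)|=\sum_{k\mid x}w_k\Lambda(k)$.

\begin{lemma}\label{lem:abelian}
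Suppose that $\sigma\ge0$ and
\begin{equation}\label{eq:budget}
R\sum_i\log x_i+\log[A:B]+\sigma\le L+O(\omega).
\end{equation}
\begin{itemize}
\item[(a)] Subgroups of $A$ have $n^{O(1)}$ isomorphism types, and at most
$n^{O(1)}e^F$ of them are isomorphic to $B$.
\item[(b)] $F\le(\gamma+o(1))\omega L$.
\item[(c)] If $F\ge(\gamma-o(1))\omega L$, then $\sigma=o(L)$. Moreover, there
is an integer $q$ with $\log q\asymp\log L$ such that
\begin{align}
\log|\Hom(B,\Z/q)|&\ge(2R+1)\lambda\log q,\label{eq:lower}\\
\log|\Hom(B,\Z/x)|&\le(2R+2)\lambda\log\gcd(x,q)+o(L)
\quad\text{for }x\le L^{O(1)}.\label{eq:upper}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
(a) There are at most $\prod(v_k+1)\le|A|$ types. By Birkhoff's formula
\cite{Bi}, the number of subgroups isomorphic to $B$ is
\[
\prod_{k=\ell^a}\ell^{\,w_{k\ell}u_k}\binom{v_k-w_{k\ell}}{w_k-w_{k\ell}}_{\!\ell},
\]
where $\ell$ is prime. A Gaussian binomial coefficient satisfies
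$\binom ab_\ell\le4\ell^{b(a-b)}$, and at most $\log_2|A|$ of the $v_k$ are
nonzero. So the product is at most $|A|^2e^F$.

(b) Let $\varepsilon=(\log\log L)^{-1/2}$, and let $Q$ be the least common
multiple of the $k$ with $v_k\ge\varepsilon\omega$. The terms with $k\nmid Q$
contribute at most $\varepsilon\omega\log|A|=o(\omega L)$ to $F$. Also
$\varepsilon\omega\log Q\le\log|A|$, so $\log Q=O(\varepsilon^{-1}\log L)$. By
the divisor bound, $Q$ has $D=L^{o(1)}$ divisors.

The $x_i$ repeat boundedly often, so only $O(\omega/\log L)$ of them satisfy
$x_i/\gcd(x_i,Q)\le\omega/(D\log L)=L^{1-o(1)}$. Since
$v_k\le\#\{i:k\mid x_i\}$, it follows that
\[
\sum_i\log x_i\ge\sum_{k\mid Q}v_k\Lambda(k)+v\log L-o(L).
\]
With $z_k=Rw_k+(R+1)u_k$, inequality \eqref{eq:budget} becomes
\[
\sum_{k\mid Q}z_k\Lambda(k)\le L-Rv\log L-\sigma+o(L).
\]
Expanding the square verifies the identity $w_ku_k=\rho(vz_k-\delta_k)$, where
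\[
\delta_k=(v-v_k)z_k+\big(\sqrt R\,w_k-\sqrt{R+1}\,u_k\big)^2\ge0 .
\]
Sum over $k\mid Q$ and complete the square in $v$. The result is
\begin{equation}\label{eq:deficit}
F\le\gamma\omega L-\rho\Big[R\log L\Big(v-\frac{\omega}{2R}\Big)^2+v\sigma
+\sum_{k\mid Q}\delta_k\Lambda(k)\Big]+o(\omega L),
\end{equation}
which proves (b).

(c) Each of the three terms in brackets is now $o(\omega L)$. So
$v\sim\omega/(2R)$, $\lambda\sim\rho v$ and $\sigma=o(L)$.

The ratio $\delta_k/(vv_k)$ is a continuous function of
$(v_k/v,w_k/v_k)\in[0,1]^2$. It vanishes only where $v_k=v$ and
\[
w_k=\rho v\big(R+1+\sqrt{R(R+1)}\big).
\]
The last factor lies strictly between $2R+1$ and $2R+2$. Call $k$ \emph{good}
if $2R+1\le w_k/\lambda\le2R+2$. By compactness $\delta_k\gg\omega v_k$ when
$k\mid Q$ is not good, and therefore
\begin{equation}\label{eq:bad}
\sum_{k\mid Q,\ k\text{ not good}}v_k\Lambda(k)=o(L).
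\end{equation}

Let $q$ be the least common multiple of the $k$ with $w_k\ge(2R+1)\lambda$. Then
\eqref{eq:lower} holds, and it gives $\log q\ll\log L$. For \eqref{eq:upper},
good $k$ divide $q$, the other $k\mid Q$ are covered by \eqref{eq:bad}, and the
$k\nmid Q$ contribute at most $\varepsilon\omega\log x=o(L)$. Finally,
$F\gg\omega L$ and $u_k=O(\omega)$ give $\sum_{k\mid Q}w_k\Lambda(k)\gg L$. By
\eqref{eq:bad} this forces $\log q\gg\log L$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}
By (F2) and \eqref{eq:change}, it is enough to prove
$\log\CC_n(\Gamma)\le(\gamma+o(1))\omega L$ for $\Gamma=G(\Z)$. Let
$c(\Gamma,\Delta)\le n$, and take $(m,V)$ from Lemma~\ref{lem:lattice}. By (F1)
we may replace $m$ by a multiple so that $\Gamma(m)\le\Delta$. Fix $(m,V)$, at
the cost of a factor $n^{O(1)}$.

We first check that $\Delta$ is nearly determined by its image in
$\GL(V/m^2V)$. Let $\Theta\le G(\R)$ consist of the elements that preserve $V$
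and act trivially on $V/m^2V$. They preserve $\g$ and act trivially on $\g/m\g$.
So $\Theta\cap\Gamma$ has bounded index in $\Theta$ and reduces modulo $m$ into
$Z(\Z/m)$, a group of order $e^{O(\omega)}$. Hence
$\Theta_1=\Theta\cap\Gamma(m)\le\Delta$ has index $e^{O(\omega)}$ in $\Theta$.
Now $\Delta$ is generated by $\Theta_1$, by $O(\omega)$ elements of $\Theta$, and
by lifts of $O(\omega)$ generators of its image. Only the $\Theta_1$-cosets of
these elements matter, so at most $e^{O(\omega^2)}$ groups $\Delta$ share an
image.

For $p\mid m$, let $H_p$ consist of the elements of $G_{\rm ad}(\Q_p)$ that
preserve $V\otimes\Z_p$ and agree modulo $m^2$ with an element of $\Ad\Delta$. By
(F3) there are $n^{O(1)}$ choices for the family $(H_p)$, and we fix one. Let
$Y\le\prod H_p$ consist of the tuples that agree modulo $m^2$ with a single
element of $\Ad\Delta$. Then $Y$ is admissible for the modulus $m^2$, and it
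determines the image of $\Delta$.

The preimage $\tilde Y$ of $Y$ in $\prod\tilde H_p$ contains the closure of
$\Gamma\cap\Delta$, which has index at most $n$ in $\prod_{p\mid m}K_p$. Also
$[\prod\tilde H_p:\tilde Y]\ge e^{-O(\omega)}[A:B]$, because each
$\Ad\tilde H_p$ has bounded index in $H_p$. By Lemma~\ref{lem:local}(c),
\[
n\ge\big[\textstyle\prod\tilde H_p:\tilde Y\big]\displaystyle
\prod_{p\mid m}\frac{\mu(K_p)}{\mu(\tilde H_p)}
\ge e^{-O(\omega)}[A:B]\prod_ix_i^R .
\]
This is \eqref{eq:budget} with $\sigma=0$. Lemma~\ref{lem:abelian} leaves
$e^{(\gamma+o(1))\omega L}$ choices for $B$, and Lemma~\ref{lem:glue}(c) leaves
$e^{O(\omega^2)}$ choices of $Y$ for each. Since $\omega^2=o(\omega L)$, the
theorem follows. \qed

\section{The symplectic case}\label{sec:sp}

Let $G=\Sp_{2r}$, so that $N=r^2$ and $R=r$. We need two refinements of
Lemma~\ref{lem:local}(c). With the choices made in its proof, let $t(H)$ be the
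number of indices $i$ with $e_i=2$.

\begin{lemma}\label{lem:sp}
Let $H\le K_p$ be open.
\begin{itemize}
\item[(a)] If $T\ne1$ and $H/H^+$ is not abelian, then $[K_p:H]\gg p^{rs+1}$.
\item[(b)] $[K_p:H]\gg p^{8r\,t(H)/5}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $p>p_0$, and we bound $\kappa$ in \eqref{eq:kappa}, with $\cP=G$.
A subsystem of $C_r$ of rank $k$ has at most $k^2$ positive roots, so
$N-N_{\cZ}\ge2rs-s^2$.

(a) Here $s\ge1$. If $s<r$, then $2rs-s^2\ge rs+1$. If $s=r$, then
$\kappa=r^2+N_{\cM}$, and $N_{\cM}\ge1$ because $\cM(\F_p)$ contains the
non-abelian group $H/J$.

(b) Write $\cM=\prod_i\GL_{a_i}\times\Sp_{2b}$. Let $\cT_2\le\cT$ be the
subtorus of dimension $t(H)$ on whose cocharacters Frobenius acts by $-1$. Its
weights on the standard module of each factor of $\cM$ are stable under
Frobenius, so the nonzero ones come in pairs $\pm\chi$. Let $t'$ be the number of
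distinct pairs for $\GL_{a_i}$, summed over $i$, and let $t''$ be the number for
$\Sp_{2b}$. As $\cT_2$ acts faithfully, $t(H)\le t'+t''$.

The centralizer of $\cT_2$ in $\cM$ contains $\cZ$. Its center has dimension at
least $y=2t'+t''$, so $y\le s\le r$. Its part in $\Sp_{2b}$ has semisimple rank
$b-t''$, so $N_{\cM}-N_{\cZ}\ge b^2-(b-t'')^2\ge (t'')^2$. Write $t''=\theta y$
with $0\le\theta\le1$. Since $1+\theta^2\ge\frac45(1+\theta)$,
\[
\kappa\ge2ry-(1-\theta^2)y^2\ge(1+\theta^2)ry
\ge\tfrac45r(y+t'')\ge\tfrac85r\,t(H).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:false}}
Let $\Gamma=G(\Z)$ and $K=\prod_pK_p$. By (F1), subgroups of finite index in
$\Gamma$ correspond to open subgroups of $K$. More generally,
$U\mapsto U\cap G(\Q)$ is injective on compact open subgroups of
$G(\mathbb A_f)$, and it preserves intersections and indices.

\medskip\noindent\emph{Step 1: the choice of $n$.}
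Put $f(x)=\log s_{e^x}(\Gamma)$. For large $L_0$, let $L$ maximize the upper
semicontinuous function
\[
f(x)-\frac{\gamma x^2+(x-L_0)^2}{\log L_0}
\]
on $[L_0/2,2L_0]$, and let $n=e^L$. By (F2), $L\sim L_0$. The quadratic being
subtracted then has derivative $(1+o(1))\lambda$ at $L$. Hence
\begin{equation}\label{eq:slope}
f(L+\tau)\le f(L)+\lambda\tau+o(\omega|\tau|)+O(\tau^2)
\qquad(|\tau|\le L/4).
\end{equation}

\medskip\noindent\emph{Step 2: a large family of subgroups.}
By (F1), each open subgroup $Y\le K$ of index at most $n$ is the preimage of an
admissible group, with $m=O(n)$ and with the $H_p\le K_p$ its projections. There
are $n^{O(1)}$ choices for $m$, the $H_p$ and the isomorphism type of $B$. So
some family $\mathcal F$ of at least $e^{f(L)}n^{-O(1)}$ such subgroups shares
these data.

Let $\mathcal N$ be the set of $p\mid m$ with $T_p\ne1$ and $H_p/H_p^+$
non-abelian. We have $n\ge[A:B]\prod[K_p:H_p]$. By Lemmas~\ref{lem:local}(c) and
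\ref{lem:sp}(a), inequality \eqref{eq:budget} holds with
$\sigma=\sum_{p\in\mathcal N}\log p$. By Lemmas~\ref{lem:glue}(c) and
\ref{lem:abelian}(a), $\log|\mathcal F|\le F+O(\omega^2)$. So (F2) allows us to
apply Lemma~\ref{lem:abelian}(c). We obtain an integer $q$, and also
$|\mathcal N|=o(\omega)$, since $\log(|\mathcal N|!)\le\sigma=o(L)$.

By (P), choose a set $S$ of $j=\lceil(\log q)^2\rceil$ primes
$p\equiv-1\pmod q$ in $[q^{5/4},2q^{5/4}]$. Note that $j\asymp(\log L)^2$ and
$\lambda\log q\asymp L$.

\medskip\noindent\emph{Step 3: deleting the primes in $S$.}
Let $S_0=\{p\in S:p\mid m\}$ and $t=\sum_{p\in S_0}t(H_p)\le rj$. For
$Y\in\mathcal F$, let $Y'$ be its projection to $K'=\prod_{p\notin S}K_p$. By
Lemma~\ref{lem:sp}(b) and $p\ge q^{5/4}$,
\begin{equation}\label{eq:index}
\log[K':Y']\le L-2rt\log q+O(j).
\end{equation}

We bound the number of $Y\in\mathcal F$ with a given $Y'$. The group
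$\bar YA_{S_0}/A_{S_0}$ lies in the product of the image of $Y'$ with
$\prod_{p\in S_0}H_p/H_p^0$, and it maps onto the first factor. That factor has
$O(\omega)$ generators and the second has order $e^{O(j)}$, so there are
$e^{O(j\omega)}$ choices for $\bar YA_{S_0}$. There are $L^{O(j^2)}$ choices for
$\bar Y\cap A_{S_0}$.

For $p\in S_0$ and $e\ne2$, the number $\gcd(\Phi_e(p),q)$ divides
$\Phi_e(-1)\ne0$. So \eqref{eq:upper} gives
\[
\log|\Hom(B,T_p)|\le(2r+2)\lambda\,t(H_p)\log q+o(L).
\]
Now apply Lemma~\ref{lem:glue}(a) and (b). All remaining errors, including
$O(L\log L)$, are $o(jL)$. We conclude that
\begin{equation}\label{eq:many}
\log\#\{Y':Y\in\mathcal F\}\ge f(L)-(2r+2)\lambda t\log q-o(jL).
\end{equation}

Each $Y'$ has many characters of order dividing $q$. To see this, project it to
the abelian group $\prod H_p/H_p^+$, the product being over the $p\mid m$ with
$T_p\ne1$ and $p\notin S\cup\mathcal N$. The image contains a quotient of $B$ by
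a subgroup of rank at most $r|S\cup\mathcal N|=o(\omega)$. So by
\eqref{eq:lower},
\begin{equation}\label{eq:chars}
\log|\Hom(Y',\Z/q)|\ge(2r+1)\lambda\log q-o(L).
\end{equation}

\medskip\noindent\emph{Step 4: restoring these primes at another vertex.}
For $p\in S$, let $I\le K_p$ be an Iwahori subgroup. Let $P_p\ge I$ be the
maximal parahoric subgroup attached to the middle vertex of the affine Dynkin
diagram. Write $I^+$ and $P_p^+$ for the pro-$p$ radicals. Then
$P_p/P_p^+=\Sp_r(\F_p)\times\Sp_r(\F_p)$ and $P_p^+\le I^+$, and
\[
[K_p:P_p^+]=[K_p:I^+][I^+:P_p^+]\le p^{r^2+r}\cdot p^{r^2/2}.
\]
The group $P_p/P_p^+$ contains $\SL_2(\F_p)^r$. Since $q\mid p+1$, it therefore
contains $(\Z/q)^r$. Put $P_S=\prod_{p\in S}P_p$ and
$P_S^+=\prod_{p\in S}P_p^+$, and fix a subgroup $W\cong(\Z/q)^{rj}$ of
$P_S/P_S^+$.

For each $Y'$ and each continuous homomorphism $\chi:Y'\to W$, define
\[
U=\{(g,h)\in Y'\times P_S:\ hP_S^+=\chi(g)\},\qquad \Delta=U\cap G(\Q).
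\]
Distinct pairs $(Y',\chi)$ give distinct groups $\Delta$. Both $U$ and
$Y'\times P_S^+\le K$ contain $\ker\chi\times P_S^+$ with index at most
$q^{rj}$. Hence
\[
c(\Gamma,\Delta)\le q^{2rj}\,[K':Y']\prod_{p\in S}[K_p:P_p^+].
\]
By \eqref{eq:index} and $p\le2q^{5/4}$, the right side is at most
$n'=e^{L+\tau}$, where
\[
\tau=\Big[\Big(\tfrac{15}8r^2+\tfrac{13}4r\Big)j-2rt\Big]\log q+O(j).
\]

Counting the pairs $(Y',\chi)$ by \eqref{eq:many} and \eqref{eq:chars} gives
\[
\log\CC_{n'}(\Gamma)\ge
f(L)+\big[(2r^2+r)j-(2r+2)t\big]\lambda\log q-o(jL).
\]
On the other hand $\tau=O(j\log L)$, so for fixed $C$ inequality
\eqref{eq:slope} gives
\[
\log s_{Cn'}(\Gamma)\le f(L)+\lambda\tau+o(jL).
\]
Subtracting, and using $t\le rj$, we obtain
\[
\log\frac{\CC_{n'}(\Gamma)}{s_{Cn'}(\Gamma)}
\ge\frac{r(r-34)}8\,j\lambda\log q-o(jL)\gg L(\log L)^2 .
\]
Since $\log n'\sim L\to\infty$, this proves the theorem, with $\lfloor n'\rfloor$
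as the required values of $n$. \qed

\section{Final remarks}

Hypothesis (P) enters only through the choice of $S$ in Step 2. So,
unconditionally, \eqref{star} for $\Sp_{72}$ would imply that (P) fails for
infinitely many $q$. We cannot remove the hypothesis. The modulus $q$ is dictated
by the subgroups of $\Gamma$, and even the generalized Riemann hypothesis is only
known to supply primes in a prescribed class from about $q^2$ onwards.

We have not decided whether \eqref{star} holds for $\SL_d$ with $d\ge3$. There
all maximal parahoric subgroups are conjugate under the adjoint group, so the
construction of Step 4 is not available.

\end{document}
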